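# A short proof of the GDoF theorem for the interference relay channel with strong interference

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gherekhloo, Chaaban and Sezgin determined the generalized degrees of freedom (GDoF) of the symmetric Gaussian interference relay channel when the interference is strong and the source–relay link is stronger still. We give a short, self-contained proof of both directions. One scheme with two messages per user covers the whole parameter range, and its analysis consists of rounding and a union bound. The converse follows from one entropy inequality. The same proof gives the entire GDoF region.

## 1. The theorem and earlier proofs

Two transmitters send independent uniform messages $m_1,m_2$ to their respective receivers with the help of a relay. After absorbing the power $P$ into the real gains, the channel at time $t$ is

$$
\begin{aligned}
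Y_{1t}&=aX_{1t}+cX_{2t}+rX_{rt}+Z_{1t},\\
Y_{2t}&=aX_{2t}+cX_{1t}+rX_{rt}+Z_{2t},\\
Y_{rt}&=s(X_{1t}+X_{2t})+Z_{rt}.
\end{aligned}
$$

The noises are independent $\mathcal N(0,1)$ variables. Each input has average power at most 1. The relay input $X_{rt}$ is a function of $Y_{r1},\dots,Y_{r,t-1}$. The gains have arbitrary signs and satisfy

$$|a|=\rho,\qquad |c|=\rho^\alpha,\qquad |r|=\rho^\beta,\qquad |s|=\rho^\gamma .$$

In the notation of [1], $(a,c,r,s)=\sqrt P\,(h_d,h_c,h_r,h_s)$. Logarithms are to base 2, and $\beta^+=\max(\beta,0)$.

The GDoF is $d=\lim_{\rho\to\infty}C_\Sigma/\log\rho$, where $C_\Sigma$ is the sum capacity. The *GDoF region* consists of the pairs $(d_1,d_2)$ such that, for every $0<\delta<1$, the rates $R_i=(1-\delta)d_i\log\rho$ are achievable for all large $\rho$.

**Theorem.** *Let $1<\alpha<\gamma$, and put*

$$
\nu=\min\{\alpha,\ \beta^+,\ \gamma-\alpha\},\qquad
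A=\min\{\gamma,\ \max(1,\beta)\},\qquad
B=\min\{\alpha+\gamma,\ \max(\alpha,\beta)+\nu\}.
$$

*The GDoF region is given by*

$$0\le d_1,d_2\le A,\qquad d_1+d_2\le B, \tag{1}$$

*and $d=\min\{2A,B\}$. Equivalently,*

$$d=\min\{2\max(1,\beta),\ \ \max(\alpha,\beta)+\gamma-\alpha,\ \ \gamma+\alpha,\ \ \alpha+\beta^+\}. \tag{2}$$

The two expressions for $d$ agree because $2\gamma>\alpha+\gamma$ and $\max(\alpha,\beta)+\min(\alpha,\beta^+)=\alpha+\beta^+$. Formula (2) is Theorem 1 of [1], where the usual convention $\beta\ge0$ is implicit.

### Earlier proofs

Chaaban and Sezgin [3] settled the regime $\gamma\le\alpha$ and proved the first three upper bounds in (2). Gherekhloo, Chaaban and Sezgin [1] added the fourth bound and a matching scheme.

That scheme has four kinds of sub-message: common, decode-forward, compute-forward and neutralization. The last two are split further into layers of nested lattice codes, and the receivers decode backwards. This leads to thirteen families of rate constraints, from which (2) must be obtained by choosing the powers and the numbers of layers. That last calculation is not written out in [1]. The authors' longer paper [2], which also treats weak interference, develops the same building blocks on a linear deterministic channel and transfers them to the Gaussian channel. I know of no other proof.

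### What is new

Formula (2) is due to [1]. The main contribution here is a simpler achievability proof, based on one decomposition:

> Give each user a private message of $\nu$ GDoF, neutralized at the other receiver. The only cost is a rise of the noise amplitude to about $\rho^\nu$. Send everything else to both receivers, with the relay applying a random function to the sums it has heard.

The random function replaces the separate common, decode-forward and compute-forward layers. The proof needs no lattice coding theorem, backward decoding, power optimization or deterministic model. It does not divide the parameter range into regimes. It also gives the region (1), whereas [1] states only the sum.

The converse uses genie bounds of the kind found in [1, 3]. We prove all of them from a single inequality.

Several ingredients are borrowed:

- Private and common messages come from Han and Kobayashi [4].
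- Neutralization comes from [5]. Sending symbols early so that a causal relay can neutralize them comes from [6, 1].
- Decoding sums at a relay is the idea of compute-and-forward [7].
- Random relay maps, analysed by asking whether the relay can distinguish two messages, come from [8]. We use them in the form of a random tree code.
- Scalar constellations with an outer code are used as in [9].

The only results we quote are textbook facts [10]: basic entropy identities, Fano's inequality, the bound $h(D)\le\frac12\log(2\pi e\,\mathbb E D^2)$, and Shannon's random coding theorem. The last says that on a discrete memoryless channel, i.i.d. random codebooks have vanishing average error at every rate below the input–output mutual information.

## 2. Achievability

Fix $(d_1,d_2)$ satisfying (1). The definitions give $\nu\le A$ and $A+\nu\le B$. Hence replacing each $d_i$ by $\max(d_i,\nu)$ preserves (1), and we may assume

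$$\kappa_i:=d_i-\nu\ge0.$$

Fix an integer $T\ge3$. We first build a code of length $T$ whose error probability tends to zero as $\rho\to\infty$. Throughout, $\rho$ is large and $o(1)$ refers to this limit. Set

$$
L=\log\rho,\qquad Q=\lceil\rho^\nu/L^2\rceil,\qquad N=2QL,\qquad
M_i=\lceil\rho^{(T-2)\kappa_i}\rceil,\qquad
\mathcal G=\tfrac Ns\mathbb Z\cap[0,\tfrac12].
$$

Both $Q$ and $N$ are $\rho^{\nu+o(1)}$. User $i$ will send a common index $k_i\in\{1,\dots,M_i\}$ and $T-1$ private symbols from $\{0,\dots,Q-1\}$.

### Step 1. The common code

A *common code* consists of maps

$$u_{it}:\{1,\dots,M_i\}\to\mathcal G,\qquad f_t:(\mathcal G+\mathcal G)^{t-1}\to[0,\tfrac12]\qquad(i=1,2;\ 1\le t\le T).$$

For an index pair $k=(k_1,k_2)$, write

$$U_t=u_{1t}(k_1)+u_{2t}(k_2),\qquad w_t=f_t(U_1,\dots,U_{t-1}).$$

Here $w_t$ is the relay's common symbol. The noiseless common signal at receiver 1 is

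$$\mu_{1t}(k)=a\,u_{1t}(k_1)+c\,u_{2t}(k_2)+r\,w_t.$$

Define $\mu_{2t}(k)$ by exchanging $a$ and $c$. Call $k'\ne k$ *confusable* with $k$ at receiver $i$ if $|\mu_{it}(k')-\mu_{it}(k)|\le2N$ for all $t$. Call $k$ *bad* if some $k'$ is confusable with it at either receiver.

**Lemma.** *There is a common code for which the fraction of bad pairs is $o(1)$.*

*Proof.* Choose all values of all the maps independently and uniformly. Let $u$ be uniform on $\mathcal G$ and $w$ uniform on $[0,\frac12]$. For every real $x$ and $0<|g|\le2|s|$,

$$
\Pr(u=x)\le\frac{2N}{|s|},\qquad
\Pr(|gu-x|\le2N)\le\frac{12N}{|g|},\qquad
\Pr(|rw-x|\le2N)\le\frac{8N}{|r|}. \tag{3}
$$

The first bound holds because $|\mathcal G|\ge|s|/(2N)$. The second holds because its event contains at most $4|s/g|+1\le6|s/g|$ grid points. The third is immediate.

Fix $k'\ne k$. Let $J=\{i:k_i'\ne k_i\}$ and $\kappa=\sum_{i\in J}\kappa_i$. Then $\kappa>0$, since $M_i>1$ for $i\in J$. Conditions (1) give

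$$
\kappa\le
\begin{cases}
\min\{\gamma-\nu,\ \ \max(1,\beta)-\nu\},&|J|=1,\\
\min\{\alpha+\gamma-2\nu,\ \ \max(\alpha,\beta)-\nu\},&|J|=2.
\end{cases} \tag{4}
$$

Let $\Delta_{1t},\Delta_{2t},\Delta_{rt}$ be the changes in $u_{1t},u_{2t},w_t$ when $k$ is replaced by $k'$. Confusability at receiver 1 means that, for every $t$,

$$|a\Delta_{1t}+c\Delta_{2t}+r\Delta_{rt}|\le2N. \tag{5}$$

Fix $\tau\in\{1,\dots,T+1\}$. We bound the probability that (5) holds for all $t$ and that $\tau$ is the first time with $\Delta_{1t}+\Delta_{2t}\ne0$. The value $\tau=T+1$ means that there is no such time.

Reveal the random maps in time order. At time $t$, condition on any earlier maps that meet the requirements so far.

*Times $t<\tau$.* The two arguments of $f_t$ coincide, so $\Delta_{rt}=0$. The requirements at time $t$ are therefore

$$\Delta_{1t}+\Delta_{2t}=0,\qquad |(c-a)\Delta_{2t}|\le2N.$$

If $|J|=1$, the first has probability at most $2N/|s|$. If $|J|=2$, reveal $\Delta_{2t}$ and then $\Delta_{1t}$. By (3), both requirements hold with probability at most $\frac{12N}{|c-a|}\cdot\frac{2N}{|s|}$.

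*Times $t>\tau$.* The two arguments of $f_t$ differ, so the two relay symbols are independent and uniform. Among the relay and the users in $J$, pick the one with the largest gain in absolute value in (5). Condition on every symbol in (5) except the one this node sends under $k'$. By (3), the probability of (5) is at most $12N/\max(|a|,|r|)$ if $|J|=1$, and at most $12N/\max(|c|,|r|)$ if $|J|=2$.

These four bounds correspond to the four terms in (4), so each is at most $\rho^{-\kappa+o(1)}$. There are at least $T-1$ times $t\ne\tau$. Multiplying over them and summing over $\tau$ gives

$$\Pr(k'\text{ is confusable with }k\text{ at receiver }1)\le(T+1)\,\rho^{-(T-1)\kappa+o(1)}.$$

For given $k$ and $J$, the number of pairs $k'$ is $\prod_{i\in J}(M_i-1)\le\rho^{(T-2)\kappa}$. Their total contribution is thus at most $\rho^{-\kappa+o(1)}=o(1)$. There are at most three sets $J$, and receiver 2 is symmetric. So the expected fraction of bad pairs is $o(1)$, and some code does at least as well. ∎

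Fix such a code.

### Step 2. Adding the private symbols

Let the private symbols of user $i$ be $v_{i2},\dots,v_{iT}\in\{0,\dots,Q-1\}$. Put $v_{i1}=v_{i,T+1}=0$ and $V_t=v_{1t}+v_{2t}$. The transmitted signals are

$$
\boxed{\;X_{it}=u_{it}(k_i)+\frac Lc\,v_{it}+\frac Ls\,v_{i,t+1},\qquad X_{rt}=w_t-\frac Lr\,V_t.\;} \tag{6}
$$

Each private symbol is thus sent twice. The first copy is faint and is meant only for the relay.

Every private symbol $v$ satisfies

$$
\Big|\frac{Lv}{c}\Big|,\ \ \Big|\frac{Lv}{r}\Big|,\ \ \Big|\frac{cLv}{s}\Big|\ \le\ \frac1L. \tag{7}
$$

Indeed, if $\nu=0$ then $v=0$. Otherwise $Lv\le\rho^\nu/L$, while $|c|,|r|,|s/c|\ge\rho^\nu$ by the definition of $\nu$. Since also $|s|\ge|c|$, every input in (6) has magnitude at most $\frac12+\frac2L\le1$.

Suppose that $k$ is not bad and that all $3T$ noise samples have magnitude at most $L/4$. For independent uniform messages this has probability $1-o(1)$. We show that all decoding then succeeds.

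**The relay.** It knows $V_1=0$. If it knows $V_t$, then after time $t$ it computes

$$\frac{Y_{rt}}L-\frac sc\,V_t=\frac sL\,U_t+V_{t+1}+\frac{Z_{rt}}L .$$

Here $sU_t/L$ is a multiple of $2Q$, and $V_{t+1}$ is an integer in $[0,2Q)$. Rounding to the nearest integer removes the noise. Division by $2Q$ with remainder then gives $U_t$ and $V_{t+1}$. By induction, the relay can form each $X_{rt}$ from its strictly earlier observations.

If larger noise ever produces a value outside the allowed ranges, the relay stays silent for the rest of the block. Its power constraint therefore holds for every noise realization.

**The receivers.** By symmetry, consider receiver 1. On substituting (6), the interfering symbol $v_{2t}$ cancels:

$$
Y_{1t}=\mu_{1t}(k)-\Big(1-\frac ac\Big)Lv_{1t}+\xi_t,\qquad
\xi_t=\frac Ls\,(a\,v_{1,t+1}+c\,v_{2,t+1})+Z_{1t}.
$$

By (7), $|\xi_t|\le2/L+L/4\le L/3$. Since $\alpha>1$, we also have $\frac34\le1-\frac ac\le\frac54$. Therefore

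$$|Y_{1t}-\mu_{1t}(k)|\le\tfrac54L(Q-1)+\tfrac13L\le N\qquad\text{for all }t.$$

Any other index pair with this property would be confusable with $k$. As $k$ is not bad, the receiver identifies $k$ and subtracts $\mu_{1t}(k)$. What remains is $v_{1t}$ on a grid of spacing at least $3L/4$, with an error of at most $L/3$. Rounding recovers $v_{1t}$.

We now have a code of length $T$ with $K_i=M_iQ^{T-1}$ messages for user $i$ and error probability $\varepsilon=o(1)$.

### Step 3. Vanishing error at fixed $\rho$

Use this code repeatedly, restarting the relay in each block. Regard the $K_i$ messages as the letters of an outer code, and draw the two outer codebooks independently with i.i.d. uniform letters.

Averaged over the other user's codebook, user $i$ sees a discrete memoryless channel from its letter $W_i$ to the estimate $\widehat W_i$. By Fano's inequality,

$$I(W_i;\widehat W_i)\ge(1-\varepsilon)\log K_i-1\ge\big((T-2)d_i-o(1)\big)\log\rho .$$

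By the random coding theorem, the sum of the two average error probabilities vanishes at all rates below these mutual informations. Hence it vanishes for some sequence of deterministic codebook pairs.

Each letter takes $T$ channel uses, so the rates $\big((1-2/T)d_i-o(1)\big)\log\rho$ are achievable. Since $T$ is arbitrary, $(d_1,d_2)$ lies in the GDoF region. In particular,

$$\liminf_{\rho\to\infty}\frac{C_\Sigma}{\log\rho}\ge\min\{2A,B\}.$$

## 3. Converse

Fix $\rho>1$ and a sequence of codes with rates $(R_1,R_2)$, length $n\to\infty$ and vanishing error probability. Symbols without a time index now denote sequences of length $n$.

### One inequality

Let $S$ and $S'$ be disjoint subsets of $\{Y_1,Y_2,Y_r\}$ with $Y_1\in S$ and $Y_2\in S'$. Fano's inequality and the independence of the messages give

$$
\begin{aligned}
n(R_1+R_2)-o(n)&\le I(m_1;S)+I(m_2;S,S'\mid m_1)\\
&=h(S)+h(S'\mid m_1,S)-h(S,S'\mid m_1,m_2)\\
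&\le h(S)+h(S'\mid m_1,S).
\end{aligned} \tag{8}
$$

For the last step, expand $h(S,S'\mid m_1,m_2)$ by the chain rule in time order. Each sample contains fresh independent noise, so it contributes at least $\frac12\log(2\pi e)>0$. With $S=\varnothing$, the same argument gives (8) with $R_2$ in place of $R_1+R_2$.

### Bounding the entropies

Let $Y$ be an output sequence and $F$ some side information. Suppose that subtracting a function of $(F,Y^{t-1})$ from the $t$-th sample of $Y$ leaves a residual $D_t$, where $Y^{t-1}$ denotes the earlier samples. If $\frac1n\sum_t\mathbb E D_t^2=O(\rho^{2\theta})$, then the chain rule, the Gaussian entropy bound and concavity give

$$h(Y\mid F)\le\sum_t h(D_t)\le n\big(\theta\log\rho+O(1)\big).$$

We apply this to the residuals below. Each exponent follows from the power constraints and the triangle inequality in $L^2$, with absolute constants.

| | Entropy | Residual | $\theta$ |
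|---|---|---|---|
| (a) | $h(Y_1)$ | $Y_1$ | $\max(\alpha,\beta)$ |
| (b) | $h(Y_r)$ | $Y_r$ | $\gamma$ |
| (c) | $h(Y_2\mid m_1)$ | $Y_2-cX_1=aX_2+rX_r+Z_2$ | $\max(1,\beta)$ |
| (d) | $h(Y_1\mid Y_r)$ | $Y_1-rX_r=aX_1+cX_2+Z_1$ | $\alpha$ |
| (e) | $h(Y_2\mid m_1,Y_r)$ | $Y_2-cX_1-rX_r-\frac as(Y_r-sX_1)=Z_2-\frac asZ_r$ | $0$ |
| (f) | $h(Y_r\mid m_1,Y_1)$ | $Y_r-sX_1-\frac sc(Y_1-aX_1-rX_r)=Z_r-\frac scZ_1$ | $\gamma-\alpha$ |
| (g) | $h(Y_2\mid m_1,Y_1)$ | $Y_2-Y_1=(c-a)(X_1-X_2)+Z_2-Z_1$ | $\alpha$ |
| (h) | $h(Y_2\mid m_1,Y_1)$ | $Y_2-cX_1-\frac ac(Y_1-aX_1)=(1-\frac ac)rX_r+Z_2-\frac acZ_1$ | $\beta^+$ |

The subtractions are allowed because $X_1$ is a function of $m_1$ and $X_{rt}$ is a function of $Y_r^{t-1}$.

Now insert these bounds into (8), using the chain rule and dropping conditioning where needed. Letting $n\to\infty$ gives the following upper bounds, each up to an additive constant.

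| $S$ | $S'$ | Rows used | Bound |
|---|---|---|---|
| $\varnothing$ | $Y_2$ | (c) | $R_2\le\max(1,\beta)\log\rho$ |
| $\varnothing$ | $Y_r,Y_2$ | (b), (e) | $R_2\le\gamma\log\rho$ |
| $Y_r,Y_1$ | $Y_2$ | (b), (d), (e) | $R_1+R_2\le(\gamma+\alpha)\log\rho$ |
| $Y_1$ | $Y_r,Y_2$ | (a), (f), (e) | $R_1+R_2\le(\max(\alpha,\beta)+\gamma-\alpha)\log\rho$ |
| $Y_1$ | $Y_2$ | (a), (g), (h) | $R_1+R_2\le(\max(\alpha,\beta)+\min(\alpha,\beta^+))\log\rho$ |

By symmetry, the bounds on $R_2$ also hold for $R_1$. Thus every achievable pair satisfies

$$R_1,R_2\le A\log\rho+O(1),\qquad R_1+R_2\le B\log\rho+O(1).$$

The GDoF region is therefore contained in (1), and $\limsup_{\rho\to\infty} C_\Sigma/\log\rho\le\min\{2A,B\}$. Together with Section 2, this shows that the limit $d$ exists and proves the theorem. ∎

## References

1. S. Gherekhloo, A. Chaaban and A. Sezgin, "The generalized degrees of freedom of the interference relay channel with strong interference," Allerton Conference, 2013. arXiv:1310.1314.
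2. S. Gherekhloo, A. Chaaban and A. Sezgin, "Cooperation for interference management: A GDoF perspective," arXiv:1505.05277, 2015.
3. A. Chaaban and A. Sezgin, "On the generalized degrees of freedom of the Gaussian interference relay channel," *IEEE Trans. Inf. Theory* 58, 2012. See also their conference paper arXiv:1207.0335.
4. T. S. Han and K. Kobayashi, "A new achievable rate region for the interference channel," *IEEE Trans. Inf. Theory* 27, 1981.
5. S. Mohajer, S. N. Diggavi, C. Fragouli and D. N. C. Tse, "Approximate capacity of Gaussian interference-relay networks with weak cross links," arXiv:1005.0404, 2010.
6. A. Chaaban, A. Sezgin and D. Tuninetti, "Achieving net feedback gain in the butterfly network with a full-duplex bidirectional relay," arXiv:1207.6540, 2012.
7. B. Nazer and M. Gastpar, "Compute-and-forward: Harnessing interference through structured codes," *IEEE Trans. Inf. Theory* 57, 2011.
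8. A. S. Avestimehr, S. N. Diggavi and D. N. C. Tse, "Wireless network information flow: A deterministic approach," *IEEE Trans. Inf. Theory* 57, 2011. arXiv:0906.5394.
9. A. S. Motahari, S. Oveis-Gharan, M. A. Maddah-Ali and A. K. Khandani, "Real interference alignment: Exploiting the potential of single antenna systems," *IEEE Trans. Inf. Theory* 60, 2014.
10. T. M. Cover and J. A. Thomas, *Elements of Information Theory*, 2nd ed., Wiley, 2006.
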